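\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\bdv}{\boldsymbol{v}}
\newcommand{\E}{\mathbb{E}}
\floatname{algorithm}{Mechanism}

\title{Fair Mechanisms with a Constant Incentive Ratio\\ for Subadditive Valuations and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of $m$ indivisible goods to $n$ strategic agents without money. Deterministic mechanisms that allocate all goods cannot be both truthful and fair, so one asks for fair mechanisms with a small \emph{incentive ratio}, the largest factor that an agent can gain by misreporting. Tao and Yang showed that the incentive ratio of Round-Robin is $2$ for subadditive cancelable valuations but $n$ for submodular valuations. For XOS valuations it is $\lceil m/n\rceil$, and Round-Robin is no longer approximately \emph{envy-free up to one good (EF1)}.

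We prove that subadditivity alone is enough. For arbitrary subadditive valuations, we give a deterministic mechanism that allocates all goods, satisfies $\frac19$-EF1, and has an incentive ratio bounded by an absolute constant. The mechanism prices intervals of goods in a market with concave costs. We show that one agent can move these prices only by a bounded amount, and that the market can be rounded with a constant loss for every agent. We then allow complementarities. If the union of two bundles is worth at most $\beta\ge2$ times the better one, then the best factor that can be guaranteed for both fairness and incentives is $\beta^{\Theta(1)}$, with no dependence on $n$ or $m$.
\end{abstract}

\section{Introduction}

When indivisible goods are divided among several agents, some envy is usually unavoidable. The standard remedy is \emph{envy-freeness up to one good (EF1)} \cite{LMMS04,Bud11}, which asks that any envy disappear after one good is removed from the envied bundle. EF1 allocations exist for all monotone valuations \cite{LMMS04}.

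The picture changes when the valuations are private. Even for two additive agents, no deterministic truthful mechanism that allocates all goods is EF1 \cite{ABCM17}. It is therefore natural to keep fairness and to limit the profit from lying. The \emph{incentive ratio} \cite{CDTZZ22} measures this profit as the worst-case ratio between an agent's utility after a misreport and his utility under a truthful report. For additive valuations, Round-Robin is EF1 and has incentive ratio $2$ \cite{XL20}.

Tao and Yang \cite{TY23} asked how far such guarantees extend. They proved that the ratio $2$ persists for subadditive cancelable valuations, and that without subadditivity every approximately EF1 mechanism has an infinite incentive ratio. In the rest of the subadditive hierarchy, the standard mechanisms fail. Round-Robin has ratio $n$ for submodular valuations. For XOS valuations it has ratio $\lceil m/n\rceil$ and no fairness guarantee. The Envy-Graph Procedure is always EF1, but its ratio is infinite already for additive valuations. They left open the gap for submodular valuations and the treatment of broader classes.

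These results leave two possibilities. Bounded incentives may require something like cancelability, which lets an agent rank goods independently of what he already holds. Alternatively, they may require only the absence of complementarities. We show that the second is the case.

\subsection{Our Contributions}

Table~\ref{tab:results} compares our results with those of \cite{TY23}. All mechanisms are deterministic and allocate all goods.
\begin{itemize}
\item For subadditive valuations, we give a $\frac19$-EF1 mechanism whose incentive ratio is at most an absolute constant (Theorem~\ref{thm:main}). To our knowledge, no approximately EF1 mechanism with a bounded incentive ratio was known for subadditive or even XOS valuations.
\item For valuations satisfying $v(S\cup T)\le\beta\max\{v(S),v(T)\}$, we give a $\beta^{-6}$-EF1 mechanism with incentive ratio at most $\beta^{22}$ (Theorem~\ref{thm:beta-upper}). A polynomial dependence on $\beta$ is necessary (Theorem~\ref{thm:beta-lower}). Up to the exponent, the conflict between fairness and incentives is thus determined by the strength of the complementarities, and not by the size of the instance.
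\end{itemize}
The constant in our main bound is $10^6$, and we have not tried to optimize it. We do not obtain exact EF1, and we do not claim that the mechanism runs in polynomial time.

\begin{table}[t]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Valuations & Fairness & Incentive Ratio & Reference\\
\midrule
Subadditive cancelable & EF1 & $2$ (Round-Robin) & \cite{TY23}\\
Submodular & $1/2$-EF1 & $n$ (Round-Robin) & \cite{ABLLR23,TY23}\\
XOS & none & $\lceil m/n\rceil$ (Round-Robin) & \cite{TY23}\\
\midrule
Subadditive & $1/9$-EF1 & $O(1)$ & Theorem~\ref{thm:main}\\
$\beta$-quasi-subadditive & $\beta^{-6}$-EF1 & at most $\beta^{22}$ & Theorem~\ref{thm:beta-upper}\\
$\beta$-quasi-subadditive & $\alpha$-EF1, $\alpha>1/\beta$ & at least $\beta^{0.58}$ & Theorem~\ref{thm:beta-lower}\\
\bottomrule
\end{tabular}
\caption{Fairness and incentive ratio beyond additive valuations. The last row is a lower bound for all mechanisms.}
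\label{tab:results}
\end{table}

The known analyses of Round-Robin rely on the fact that one changed pick alters the set of available goods only slightly. Without cancelability, one changed pick can redirect all later choices of all agents. We therefore use just one round of picks, which takes care of very valuable goods. The other goods are placed on a line and priced by a convex program in which an interval of small price $x$ has a cost proportional to $\sqrt x$.

The square root serves two purposes. First, its curvature makes prices stable: an interval that is cheap after a misreport has a bounded (truncated) price under the truthful report. Second, it grants an agent who demands intervals of price $4^{-t}$ about $2^t$ disjoint copies of his demand. This lets us round the market one scale at a time. Each scale halves the number of copies but leaves their value intact, so the loss in value does not accumulate. Since every final bundle lies in a bounded number of cheap intervals, no misreport can gain more than a constant factor.

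\subsection{Related Work}

For divisible goods, market-based rules are known to have small incentive ratios \cite{CDTZZ22,BTWY23}, and they become truthful if part of the resources may be discarded \cite{CGG13}. Our convex program is a variant of the dual of the Eisenberg--Gale program \cite{EG59}, and the idea of controlling incentives through a market comes from this line of work. Those results do not apply to indivisible goods with subadditive valuations.

Other work relaxes truthfulness in different ways. The fairness of equilibria and best responses has been studied for Round-Robin with cancelable and submodular valuations \cite{ABLLR23}, and for the Envy-Graph Procedure with subadditive valuations \cite{ABR26}. In the latter setting, approximate EF1 can fail at equilibrium with four or more agents. For additive valuations, randomized mechanisms that are truthful in expectation can bound the envy by $O(\sqrt n)$ goods \cite{BT24} or approximate the maximin share \cite{BFM26,MTW26}.

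Without incentives, two recent papers obtain constant-factor maximin share allocations for subadditive valuations \cite{MMSa,MMSb}. We do not use these results. Our rounding uses Feige's picking game on multigraphs \cite{Fei25}, applied to numbers of bundles instead of values. Our last phase uses the minimal envied subsets of Chaudhury, Kavitha, Mehlhorn and Sgouritsa \cite{CKMS21}; a similar step for intervals appears in \cite{ABKR19}.

\section{Preliminaries}

There are agents $N=[n]$ and goods $G=\{g_1,\ldots,g_m\}$. An \emph{allocation} $A=(A_1,\ldots,A_n)$ is a partition of $G$. Each agent $k$ has a valuation $v_k:2^G\to\mathbb{R}_{\ge0}$ that is monotone and satisfies $v_k(\emptyset)=0$. We abbreviate $\{g\}$, $S\cup\{g\}$ and $S\setminus\{g\}$ as $g$, $S+g$ and $S-g$. A valuation $v$ is
\begin{itemize}
\item \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T\subseteq G$;
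\item \emph{$\beta$-quasi-subadditive}, for $\beta\ge2$, if $v(S\cup T)\le\beta\max\{v(S),v(T)\}$ for all $S,T\subseteq G$.
\end{itemize}
Additive, submodular and XOS valuations are subadditive, and subadditive valuations are $2$-quasi-subadditive.

\begin{definition}[$\alpha$-EF1]
An allocation $A$ is \emph{$\alpha$-EF1} if, for all agents $i,j$ with $A_j\ne\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge\alpha\, v_i(A_j-g)$.
\end{definition}

A \emph{mechanism} $\calM$ for a class of valuations maps each profile $\bdv$ of reports from that class to an allocation. It is $\alpha$-EF1 if its output is always $\alpha$-EF1 for the reported profile. As in \cite{TY23}, no good may be discarded. This matters, since otherwise one round of picks would be truthful and EF1.

\begin{definition}[Incentive Ratio]
The \emph{incentive ratio} of $\calM$ is the infimum of all $\gamma\ge1$ such that
\[
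v_i(\calM_i(v_i',\bdv_{-i}))\le\gamma\cdot v_i(\calM_i(\bdv))
\]
for all $n$ and $m$, all profiles $\bdv$, all agents $i$, and all misreports $v_i'$.
\end{definition}

\subsection{Segments and Blocks}

A \emph{segment} of a set $R\subseteq G$ is a nonempty set $\{g_a,g_{a+1},\ldots,g_b\}\subseteq R$ of goods with consecutive indices. For a segment $I$, let $I^-$ be $I$ without its last good. Given prices $p:R\to\mathbb{R}_{\ge0}$, we write
\[
p(S)=\sum_{g\in S}p(g)\qquad\text{and}\qquad \bar p(S)=\sum_{g\in S}\min\{p(g),1\}.
\]
A \emph{$\rho$-block} is a segment $I$ with $p(I^-)<\rho$. Its last good may be arbitrarily expensive.

\begin{lemma}\label{lem:cut}
For $0<\rho\le1$, every segment $J$ can be partitioned into at most $1+\bar p(J)/\rho$ many $\rho$-blocks, all of which, except possibly the last, have price at least $\rho$.
\end{lemma}

\begin{proof}
Scan $J$ from left to right and close the current block as soon as its price reaches $\rho$. Since $\rho\le1$, every closed block $I$ has $\bar p(I)\ge\rho$.
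\end{proof}

\section{Subadditive Valuations}\label{sec:main}

This section proves our main result. All true and reported valuations in it are subadditive.

\begin{theorem}\label{thm:main}
For subadditive valuations, Mechanism~\ref{mech} satisfies $\frac19$-EF1 and has an incentive ratio of at most $10^6$.
\end{theorem}

We describe the mechanism and derive both guarantees from two lemmas, one on rounding (Lemma~\ref{lem:round}) and one on the stability of prices (Lemma~\ref{lem:stable}). The last two subsections prove these lemmas.

\subsection{The Mechanism}

\paragraph{First picks.}
In the order $1,\ldots,n$, each agent $k$ receives the available good $f_k$ that he values most, with ties broken by smallest index. If $m\le n$, this allocates all goods and is truthful and EF1, so assume $m>n$. Let $R=G\setminus\{f_1,\ldots,f_n\}$ and $b_k=v_k(f_k)$. Then
\begin{equation}\label{eq:single}
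v_k(g)\le b_k\qquad\text{for all }k\in N\text{ and }g\in R.
\end{equation}

\paragraph{The market.}
Let $\lambda=1/150$ and
\[
\psi(x)=\begin{cases}\sqrt x/2,&0\le x\le1,\\ (1+x)/4,&x\ge1.\end{cases}
\]
This function is increasing and concave, and $\psi'(x)=\frac14\max\{x^{-1/2},1\}$ for $x>0$. The market offers three kinds of \emph{options} $o$, each with an underlying set $S_o$:
\begin{itemize}
\item for every segment $S$ of $R$, a \emph{segment option} with $S_o=S$ and $\kappa_o=1$;
\item for every $g\in R$, a \emph{single option} with $S_o=\{g\}$ and $\kappa_o=\frac12$;
\item a \emph{null option} with $S_o=\emptyset$.
\end{itemize}
Agent $k$ values a non-null option at $V_k(o)=v_k(S_o)$. He values the null option at $\epsilon_k$, the smallest positive value that $v_k$ gives to a single good of $G$ (or $1$ if there is none).

At prices $p$ on $R$, a non-null option has \emph{cost} $c_p(o)=\kappa_o\psi(p(S_o))$. If $p(S_o)>0$, it also has \emph{slope} $s_p(o)=\kappa_o\psi'(p(S_o))\ge\frac18$. The null option has cost and slope $0$. Let
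\[
u_k=\max_o V_k(o)\,e^{-c_p(o)}\ \ge\ \epsilon_k>0 .
\]
Agent $k$ \emph{demands} the options that attain this maximum.

\begin{definition}[Equilibrium]
An \emph{equilibrium} for $(\bdv,R)$ consists of prices $p$ and, for every agent $k$, a probability distribution $z_k$ over options that $k$ demands, with two properties. First, no weight is placed on a non-null option of price $0$. Second, for every $g\in R$, the \emph{load}
\[
\ell(g)=\sum_{k\in N}\ \sum_{o:\,g\in S_o}z_k(o)\,s_p(o)
\]
is at most $\lambda$, with equality if $p(g)>0$. An option is \emph{used} if some $z_k$ gives it positive weight, and sums like the one above range over used options.
\end{definition}

The next lemma follows from the optimality conditions of a convex program. It is proved in Appendix~\ref{app:exist}.

\begin{lemma}\label{lem:exist}
An equilibrium always exists.
\end{lemma}

Subadditivity prevents agents from demanding expensive segments.

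\begin{lemma}\label{lem:prices}
In every equilibrium:
\begin{enumerate}
\item[(a)] every used segment option has $p(S_o)<9$;
\item[(b)] every used option has $s_p(o)\cdot\min\{p(S_o),18\}\le\frac94$;
\item[(c)] $\bar p(R)\le 9n/(4\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that agent $k$ demands a segment option with set $S$ and price $x\ge2$. Let $g$ be the first good of $S$ at which the cumulative price reaches $x/2$. The parts of $S$ before and after $g$ have price at most $x/2$, so each is worth at most $u_ke^{\psi(x/2)}$. The single option for $g$ gives $v_k(g)\le u_ke^{\psi(x)/2}\le u_ke^{\psi(x/2)}$. Hence
\[
u_ke^{\psi(x)}=v_k(S)\le3u_ke^{\psi(x/2)}.
\]
As $\psi(x)-\psi(x/2)=x/8$, we get $x\le8\ln3<9$.

(b) For a segment option of price $x<9$, we have $x\psi'(x)\le\frac94$. For a single option of price $x$, the quantity $\frac12\psi'(x)\min\{x,18\}$ is at most $\frac18$ if $x\le1$, and at most $\frac{18}8$ otherwise.

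(c) By (a), every used option has $\bar p(S_o)\le\min\{p(S_o),18\}$. Goods of positive price have load $\lambda$, so (b) gives
\[
\lambda\,\bar p(R)=\sum_{g\in R}\ell(g)\,\bar p(g)=\sum_k\sum_oz_k(o)\,s_p(o)\,\bar p(S_o)\le\frac{9n}4.\qedhere
\]
\end{proof}

\paragraph{Cores.}
The following rounding lemma is proved in Section~\ref{sec:round}.

\begin{lemma}\label{lem:round}
For every equilibrium, there are pairwise disjoint sets $C_1,\ldots,C_n\subseteq R$, each empty or contained in a $1$-block, such that $\max\{b_k,v_k(C_k)\}\ge u_k/4$ for every agent $k$ with $b_k>0$.
\end{lemma}

We call $C_k$ the \emph{core} of agent $k$. The lemma implies that, for every agent $k$ and every $1$-block $I$,
\begin{equation}\label{eq:block}
v_k(I)\le8\max\{b_k,v_k(C_k)\}.
\end{equation}
Indeed, if $b_k=0$, then $v_k(I)=0$ by \eqref{eq:single} and subadditivity. Otherwise $v_k(I)\le v_k(I^-)+b_k\le e^{1/2}u_k+b_k$, and $4e^{1/2}+1<8$.

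\paragraph{Zones.}
The set $R$ consists of at most $n+1$ maximal segments. Apply Lemma~\ref{lem:cut} to each of them with $\rho=\frac14$, and call the resulting blocks \emph{basic}. By Lemma~\ref{lem:prices}(c), their number is at most $n+1+9n/\lambda\le1352n$. Group them into $n$ \emph{zones} $Z_1,\ldots,Z_n$, each the union of at most $1352$ basic blocks. Agent $k$ will receive whatever is left over in $Z_k$. Before that, we let agents trade in their bundles until nobody envies these leftovers.

\begin{algorithm}[!htp]
\caption{Market Mechanism for Subadditive Valuations}
\label{mech}
\begin{algorithmic}[1]
\State Assign the first picks $f_1,\ldots,f_n$. \Comment{Stop if no good remains.}
\State Choose an equilibrium $(p,z)$, cores $C_1,\ldots,C_n$, and zones $Z_1,\ldots,Z_n$.
\State Set $B_k\gets C_k$ for all $k$.
\Statex Throughout, $w_k=\max\{b_k,v_k(B_k)\}$ and $P=R\setminus\bigcup_kB_k$.
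\While{$v_k(P\cap Z_j)>w_k$ for some $k,j\in N$}
\State Choose an inclusion-minimal $Y\subseteq P\cap Z_j$ such that $v_h(Y)>w_h$ for some $h\in N$.
\State Set $B_h\gets Y$ for one such $h$. \Comment{The old bundle of $h$ returns to $P$.}
\EndWhile
\State \Return $A_k=\{f_k\}\cup B_k\cup(P\cap Z_k)$ for all $k$.
\end{algorithmic}
\end{algorithm}

All remaining choices in Mechanism~\ref{mech} are made by arbitrary fixed rules. Each iteration of the loop strictly increases one $w_h$ and leaves the others unchanged, so the loop terminates. The zones partition $R$, so all goods are allocated. From now on, $w_k$ denotes its final value. Note that
\begin{equation}\label{eq:w}
v_k(A_k)\ge w_k\ge\max\{b_k,v_k(C_k)\}.
\end{equation}

\subsection{Fairness}

Fix agents $i\ne j$. If $B_j$ is still the core $C_j$, then $v_i(B_j)\le8w_i$ by \eqref{eq:block} and \eqref{eq:w}. Otherwise $B_j$ was chosen as a minimal set in the loop. Since $w_i$ never decreases, $v_i(B_j-g)\le w_i$ for every $g\in B_j$, and so $v_i(B_j)\le w_i+b_i\le2w_i$. When the loop ends, we also have $v_i(P\cap Z_j)\le w_i$. Therefore
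\[
v_i(A_j-f_j)\le v_i(B_j)+v_i(P\cap Z_j)\le9w_i\le9v_i(A_i),
\]
and the allocation is $\frac19$-EF1.

\subsection{Incentive Ratio}

We first observe that every bundle is cheap.

\begin{lemma}\label{lem:size}
For every agent $k$, the set $A_k-f_k$ is contained in the union of at most $2704$ basic blocks.
\end{lemma}

\begin{proof}
The set $P\cap Z_k$ lies in one zone, and $B_k$ lies in a zone or in a $1$-block $I$. Among the basic blocks that meet $I$, all but the first and the last lie in $I^-$ and have price at least $\frac14$. Hence $I$ meets at most five basic blocks.
\end{proof}

Now fix an agent $i$ and a misreport $v_i'$. Unprimed symbols refer to the run in which $i$ is truthful, and primed symbols to the run in which he misreports. The first picks behave as in the usual analysis of Round-Robin \cite{XL20,TY23}.

\begin{lemma}\label{lem:picks}
We have $|R\setminus R'|=|R'\setminus R|\le1$, and $v_i(g)\le b_i$ for every $g\in R'+f_i'$.
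\end{lemma}

\begin{proof}
The same goods are available at the turn of agent $i$ in both runs. They include $R'+f_i'$, which proves the second statement. After his turn, the two sets of available goods are equal or have the form $X+a$ and $X+a'$. Each later agent picks by the same strict order in both runs. If he picks from $X$ in both runs, he picks the same good. If he picks $a$ and $a'$, the two sets become equal. If he picks $a$ and some $x\in X$, they become $X$ and $X-x+a'$; the remaining case is symmetric. So the two sets always differ by at most one exchange.
\end{proof}

The main step is the following bound, which is proved in Section~\ref{sec:stable}. It does not depend on $n$, on $m$, or on how different $v_i'$ is from $v_i$.

\begin{lemma}\label{lem:stable}
Let $J_1,\ldots,J_r$ be disjoint segments of $R\cap R'$ with $p'(J_j)\le\frac14$ for all $j$, and let $W$ be their union. Then $\bar p(W)\le1500+37r$.
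\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to bound $v_i(A_i')$. By Lemma~\ref{lem:size}, the set $A_i'-f_i'$ lies in at most $2704$ disjoint $\frac14$-blocks for the prices $p'$. Delete the last good of each of these blocks, and delete the good in $R'\setminus R$ if there is one. What remains is a union $W$ of $r\le2705$ disjoint segments of $R\cap R'$, each of $p'$-price less than $\frac14$. The set $A_i'\setminus W$ has at most $2706$ goods. By Lemma~\ref{lem:picks}, each of them is worth at most $b_i\le w_i$ to agent $i$.

By Lemmas~\ref{lem:cut} and~\ref{lem:stable}, the set $W$ can be partitioned into at most
\[
r+\bar p(W)\le1500+38\cdot2705=104290
\]
many $1$-blocks for the prices $p$. By \eqref{eq:block} and \eqref{eq:w}, each of them is worth at most $8w_i$. Subadditivity now gives
\[
v_i(A_i')\le(8\cdot104290+2706)\,w_i\le10^6\,v_i(A_i).\qedhere
\]
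\end{proof}

\subsection{Stability of the Prices}\label{sec:stable}

We prove Lemma~\ref{lem:stable} by comparing the two equilibria. Whenever two options are available in both markets, an agent other than $i$ can only move toward the one that has become relatively cheaper. Prices of single goods can be arbitrarily large, so we apply this observation to truncated differences.

Let $U=R\cap R'$. For $g\in U$, let $\theta(g)$ be $p(g)-p'(g)$ truncated to the interval $[-18,18]$, and let $\theta(g)=0$ for $g\notin U$. Put $\theta^+(g)=\max\{\theta(g),0\}$. Extend $\theta$ and $\theta^+$ additively to sets, and write $\theta(o)$ and $\theta^+(o)$ for their values on $S_o$. Abbreviate $s=s_p$ and $s'=s_{p'}$.

Call an option \emph{common} if $S_o\subseteq U$. Such an option exists in both markets. For a common option, let $\delta(o)=c_p(o)-c_{p'}(o)$, and let
\[
\hat\delta(o)=\max\Bigl\{-\tfrac94,\ \min\bigl\{\delta(o),\tfrac94\bigr\}\Bigr\}.
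\]
For all other options, set $\hat\delta(o)=-\frac94$ if $o$ belongs to the primed market, and $\hat\delta(o)=\frac94$ if it belongs to the unprimed market.

\paragraph{Step 1: a bound for each used option.}
We claim that
\begin{align}
s'(o)\,\theta(o)&\ge\hat\delta(o)\qquad\text{for every $o$ used in $(p',z')$},\label{eq:low}\\
s(o)\,\theta(o)&\le\hat\delta(o)\qquad\text{for every $o$ used in $(p,z)$}.\label{eq:up}
\end{align}
Exchanging the two markets negates $\theta$ and $\hat\delta$, so it is enough to prove \eqref{eq:low}. It is trivial for the null option. Let $o$ be another used option, and let $y=p'(S_o)>0$. Every $g\in S_o$ has $\theta(g)\ge-\min\{p'(g),18\}$. With Lemma~\ref{lem:prices}(a), this gives $\theta(o)\ge-\min\{y,18\}$. So $s'(o)\theta(o)\ge-\frac94$ by Lemma~\ref{lem:prices}(b), which settles the options that are not common.

Suppose that $o$ is common, and define
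\[
D(o)=\kappa_o\bigl(\psi(y+\theta(o))-\psi(y)\bigr).
\]
We show that
\begin{equation}\label{eq:D}
D(o)\ge\min\bigl\{\delta(o),\tfrac94\bigr\}.
\end{equation}
If no good of $S_o$ has $p(g)-p'(g)>18$, then $y+\theta(o)\ge p(S_o)$, and so $D(o)\ge\delta(o)$. Otherwise some good of $S_o$ has $\theta(g)=18$. Then $\theta(o)=18$ for a single option, and $\theta(o)\ge18-y\ge9$ for a segment option. Since $\psi'\ge\frac14$, we get $D(o)\ge\kappa_o\theta(o)/4\ge\frac94$ in both cases. This proves \eqref{eq:D}. By concavity $s'(o)\theta(o)\ge D(o)$, and \eqref{eq:low} follows.

\paragraph{Step 2: a stronger bound on $W$.}
Consider an option $o$ used in $(p',z')$ whose set meets $W$. Call it \emph{inner} if $S_o\subseteq J_j$ for some $j$, and \emph{crossing} otherwise. Define
\[
\Gamma(o)=\begin{cases}
s'(o)\bigl(\tfrac12\theta^+(o)-p'(S_o)\bigr),&o\text{ inner},\\[2pt]
s'(o)\bigl(\tfrac12\theta^+(o)-9\bigr),&o\text{ crossing},
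\end{cases}
\]
and let $\Gamma(o)=0$ if $S_o$ does not meet $W$. We claim that every $o$ used in $(p',z')$ satisfies
\begin{equation}\label{eq:strong}
s'(o)\,\theta(o)-\Gamma(o)\ge\hat\delta(o).
\end{equation}
If $\Gamma(o)\le0$, this follows from \eqref{eq:low}, so assume $\Gamma(o)>0$. As before, let $y=p'(S_o)$, and note that $\theta(o)\ge\theta^+(o)-y$.

If $o$ is crossing, then it is a segment option. Thus $y<9$ and $s'(o)\ge\frac14$. Moreover, $\Gamma(o)>0$ means that $\theta^+(o)>18$. Hence $s'(o)\theta(o)-\Gamma(o)\ge\frac12s'(o)\theta^+(o)\ge\frac94\ge\hat\delta(o)$.

If $o$ is inner, then it is common and $y\le\frac14$. The tangent to $\psi$ at $4y\le1$ gives
\[
\psi(y+\theta(o))-\psi(y)\le\sqrt y+\frac{\theta(o)-3y}{8\sqrt y}-\frac{\sqrt y}2=\psi'(y)\,\frac{\theta(o)+y}2 .
\]
Using $\theta(o)+y\ge\theta^+(o)\ge0$ and then \eqref{eq:D}, we obtain
\[
s'(o)\theta(o)-\Gamma(o)\ \ge\ s'(o)\,\frac{\theta(o)+y}2\ \ge\ \max\{0,D(o)\}\ \ge\ \hat\delta(o).
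\]
This proves \eqref{eq:strong}.

\paragraph{Step 3: summing over the agents.}
For each agent $k$, draw $o_k\sim z_k$ and $o_k'\sim z_k'$ independently. By \eqref{eq:up} and \eqref{eq:strong},
\[
Q_k:=s(o_k)\theta(o_k)-s'(o_k')\theta(o_k')+\Gamma(o_k')\ \le\ \hat\delta(o_k)-\hat\delta(o_k')\ \le\ \tfrac92 .
\]
Suppose that $k\ne i$ and that both options are common. Agent $k$ has the same values in both markets, and he demands $o_k$ at $p$ and $o_k'$ at $p'$. Therefore
\[
c_p(o_k')-c_p(o_k)\ \ge\ \ln V_k(o_k')-\ln V_k(o_k)\ \ge\ c_{p'}(o_k')-c_{p'}(o_k).
\]
Thus $\delta(o_k)\le\delta(o_k')$, and $Q_k\le0$.

In each market, every option that is not common contains the unique good outside $U$. That good has load at most $\lambda$, and slopes are at least $\frac18$. So these options have total weight at most $8\lambda$ in each market. Adding agent $i$, we conclude that
\begin{equation}\label{eq:total}
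\sum_{g\in U}\theta(g)\bigl(\ell(g)-\ell'(g)\bigr)+\sum_k\E[\Gamma(o_k')]=\sum_k\E[Q_k]\le\tfrac92(1+16\lambda)<5 .
\end{equation}

We now bound the left-hand side from below. If $\theta(g)>0$, then $p(g)>0$ and $\ell(g)=\lambda\ge\ell'(g)$. If $\theta(g)<0$, then $\ell'(g)=\lambda\ge\ell(g)$. Hence all terms of the first sum are nonnegative, and that sum is at least
\[
\sum_{g\in W}\theta^+(g)\bigl(\lambda-\ell'(g)\bigr).
\]
Every crossing option contains the first or the last good of some $J_j$. So the sum of $z_k'(o)s'(o)$ over all agents and crossing options is at most $2\lambda r$. The sum of $z_k'(o)s'(o)p'(S_o)$ over all agents and inner options is at most $\sum_{g\in W}\ell'(g)p'(g)\le\lambda p'(W)$. It follows that
\[
\sum_k\E[\Gamma(o_k')]\ge\tfrac12\sum_{g\in W}\theta^+(g)\ell'(g)-\lambda p'(W)-18\lambda r .
\]
Since $\lambda-\frac12\ell'(g)\ge\frac\lambda2$, inequality \eqref{eq:total} yields
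\[
\theta^+(W)\le\frac{10}\lambda+2p'(W)+36r .
\]
Finally, $\min\{p(g),1\}\le\theta^+(g)+p'(g)$ for $g\in U$, and $p'(W)\le r/4$. Hence $\bar p(W)\le1500+37r$, which proves Lemma~\ref{lem:stable}.

\subsection{Rounding the Equilibrium}\label{sec:round}

We prove Lemma~\ref{lem:round} with the following orientation lemma. Its proof is Feige's picking game \cite{Fei25}, which we include in Appendix~\ref{app:orient} for the form needed here.

\begin{lemma}\label{lem:orient}
Consider a finite multigraph without loops, and let $E_x$ be the set of edges at vertex $x$. Suppose that each vertex $x$ has a number $M_x$ and a monotone function $F_x:2^{E_x}\to\mathbb{R}$ such that
\[
F_x(X+e)\le F_x(X)+1\qquad\text{and}\qquad F_x(X)+F_x(E_x\setminus X)\ge M_x
\]
for all $X\subseteq E_x$ and $e\in E_x$. Then each edge can be given to one of its endpoints so that every vertex $x$ receives a set $X$ with $F_x(X)\ge(M_x-1)/2$.
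\end{lemma}

Call agent $k$ \emph{active} if $0<b_k<u_k$. The other agents can take $C_k=\emptyset$. An active agent does not demand the null option, because $\epsilon_k\le b_k$. By \eqref{eq:single}, he does not demand a single option either. So $z_k$ is supported on segment options of positive price, which we identify with their sets. Below, $k$ ranges over active agents only.

\paragraph{Step 1: cells.}
Let $\pi(g)$ be the total price of the goods of $R$ that precede $g$. For $t\ge0$, the \emph{cells of level $t$} are the nonempty sets
\[
\{g\in R:\ a4^{-t}\le\pi(g)<(a+1)4^{-t}\},\qquad a=0,1,2,\ldots
\]
Cells of different levels are regarded as different objects. Each cell of level $t+1$ lies in a cell of level $t$. A cell of level $t$ without its last good has price less than $4^{-t}$. In particular, a nonempty intersection of a segment and a cell is a $1$-block.

A segment $S$ of positive price has \emph{level} $0$ if $p(S)>\frac14$, and level $t\ge1$ if $4^{-t-1}<p(S)\le4^{-t}$. In both cases, its level $t$ satisfies
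\begin{equation}\label{eq:level}
p(S)>4^{-t-1}\qquad\text{and}\qquad\psi'(p(S))\ge2^t/4 .
\end{equation}
Suppose that $z_k(S)>0$ and that $S$ has level $t$. Let $q=\lceil4^tp(S)\rceil$, so that $S$ meets at most $q+1$ cells of level $t$. We have
\[
v_k(S)=u_ke^{\psi(p(S))}\ge\frac{q+1}2\,u_k .
\]
This is clear for $q=1$. If $q\ge2$, then $t=0$ and $p(S)>q-1\ge1$, so $e^{\psi(p(S))}\ge e^{q/4}\ge(q+1)/2$. By subadditivity, we can choose a cell $c(k,S)$ of level $t$ with $v_k(S\cap c(k,S))\ge u_k/2$.

\paragraph{Step 2: disjoint claims at each level.}
For a cell $c$, let
\[
x_{k,c}=\frac1{6\lambda}\sum_{S:\,c(k,S)=c}z_k(S)\,\psi'(p(S)).
\]
We show that $\sum_kx_{k,c}\le1$. Let $c$ have level $t$. The segments that contain the first or the last good of $c$ contribute at most $2\lambda$ to $6\lambda\sum_kx_{k,c}$. Every other contributing segment lies in $c$ without its last good. By the load constraints, the sum of $z_k(S)\psi'(p(S))\,p(S)$ over these segments and all agents is at most $\lambda4^{-t}$. By \eqref{eq:level}, they contribute at most $4\lambda$, as required.

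Let $M_{k,t}$ be the sum of $x_{k,c}$ over the cells $c$ of level $t$. By \eqref{eq:level} and $\sum_Sz_k(S)=1$,
\begin{equation}\label{eq:mass}
\sum_{t\ge0}2^{-t}M_{k,t}\ge\frac1{24\lambda}>6 .
\end{equation}
Fix a level $t$. For any set $K$ of active agents, at least $\sum_{k\in K}M_{k,t}$ cells of this level have $x_{k,c}>0$ for some $k\in K$. By Hall's theorem, we can give each agent $k$ exactly $\lfloor M_{k,t}\rfloor$ cells with $x_{k,c}>0$, without giving any cell twice. For each such cell $c$, choose $S$ with $c(k,S)=c$, and call $S\cap c$ a \emph{claim of agent $k$ at level $t$}. A claim is a $1$-block worth at least $u_k/2$ to its agent, and each cell of level $t$ contains at most one claim at level $t$.

\paragraph{Step 3: resolving conflicts between levels.}
Let $T$ be an upper bound on the levels of all used segments. We process the levels $t=T,T-1,\ldots,0$. After level $t$, we have a collection of pairwise disjoint \emph{pieces}. Each piece is a subset of a claim at a level at least $t$, belongs to the agent $k$ of that claim, and is worth at least $u_k/4$ to him. Let $N_k(t)$ be the number of pieces of agent $k$, starting from $N_k(T+1)=0$.

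Consider level $t$. Each existing piece lies in one cell of level $t$, so it meets at most one claim at level $t$. Pieces that meet no such claim are kept. For the others, form a bipartite multigraph with an \emph{owner vertex} and a \emph{claimant vertex} for every agent. A piece of agent $h$ that meets a claim of agent $k$ is an edge between the owner vertex of $h$ and the claimant vertex of $k$. It will be kept if it is given to the owner vertex, and deleted otherwise.

At an owner vertex $x$, let $F_x(X)=|X|$ and $M_x=|E_x|$. At the claimant vertex $x$ of agent $k$, let $M_x=\lfloor M_{k,t}\rfloor$, and let $F_x(X)$ be the number of his claims $I$ at level $t$ for which
\[
I_X:=I\setminus\bigcup_{e\in E_x\setminus X}e\qquad\text{satisfies}\qquad v_k(I_X)\ge u_k/4 .
\]
This function is monotone. One edge changes it by at most $1$, because a piece meets at most one of the claims. The pieces are disjoint, so $I=I_X\cup I_{E_x\setminus X}$. By subadditivity, one of these two sets is worth at least $u_k/4$. Hence $F_x(X)+F_x(E_x\setminus X)\ge M_x$.

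Apply Lemma~\ref{lem:orient}. Keep the pieces given to owner vertices and delete those given to claimant vertices. If the claimant vertex $x$ of agent $k$ receives $X$, add each set $I_X$ counted by $F_x(X)$ as a new piece of agent $k$. The pieces are again pairwise disjoint. A piece that is kept is not changed, so it loses no value. Moreover,
\[
N_k(t)\ge\frac{N_k(t+1)-1}2+\frac{\lfloor M_{k,t}\rfloor-1}2\ge\frac{N_k(t+1)+M_{k,t}-3}2 .
\]
Unrolling this recursion and using \eqref{eq:mass}, we get
\[
N_k(0)\ge\sum_{t=0}^T2^{-t-1}(M_{k,t}-3)>3-3=0 .
\]
So every active agent $k$ ends with at least one piece, which we take as $C_k$. This proves Lemma~\ref{lem:round}.

\section{Quasi-Subadditive Valuations}

We now allow complementarities of bounded strength. Every valuation that is positive on all single goods is $\beta$-quasi-subadditive for some finite $\beta$. The two theorems below show that the best guarantees are polynomial in $\beta$. They connect Theorem~\ref{thm:main} with the infinite lower bound of \cite{TY23} for unrestricted valuations. Throughout this section, $d=\log_2\beta\ge1$.

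\subsection{Upper Bound}

\begin{theorem}\label{thm:beta-upper}
For every $\beta\ge2$, there is a $\beta^{-6}$-EF1 mechanism for $\beta$-quasi-subadditive valuations with an incentive ratio of at most $\beta^{22}$.
\end{theorem}

\begin{proof}
We use the argument of the Aoki--Rolewicz theorem on quasi-norms \cite{Aok42,Rol57}. For a $\beta$-quasi-subadditive valuation $v$, let $h=v^{1/d}$, so that $h(S\cup T)\le2\max\{h(S),h(T)\}$. Let $\hat v(S)$ be the minimum of $\sum_jh(S_j)$ over all finite covers of $S$ by sets $S_j$. Then $\hat v$ is a subadditive valuation. We claim that
\begin{equation}\label{eq:AR}
h/4\le\hat v\le h .
\end{equation}
The second inequality is immediate. For the first, take an optimal cover of $S$. Label each set $S_j$ with the least integer power of two that is at least $h(S_j)$, using an arbitrarily small power of two if $h(S_j)=0$. While two sets have the same label, replace them by their union and double the label. Every label remains an upper bound on the $h$-value of its set, and the sum of the labels does not change. When all labels are distinct, merge the sets in increasing order of their labels. By induction, the union of the sets with labels at most $2^a$ has $h$-value at most $2^{a+1}$. So $h(S)$ is at most twice the sum of the labels. This sum is at most $2\hat v(S)$ plus an arbitrarily small term, which proves \eqref{eq:AR}.

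Now run Mechanism~\ref{mech} on $(\hat v_1,\ldots,\hat v_n)$. By Theorem~\ref{thm:main} and \eqref{eq:AR}, the resulting mechanism is $36^{-d}$-EF1 for the original valuations, and its incentive ratio is at most $(4\cdot10^6)^d$. Since $36<2^6$ and $4\cdot10^6<2^{22}$, the theorem follows.
\end{proof}

\subsection{Lower Bound}

Tao and Yang \cite[Theorem~3.1]{TY23} proved that, for every $\alpha>\frac12$, every $\alpha$-EF1 mechanism for additive valuations has an incentive ratio of at least $\frac32$. They amplify this bound by exponentiating valuations. Taking powers instead gives the following.

\begin{theorem}\label{thm:beta-lower}
For $\beta\ge2$ and $\alpha>1/\beta$, every $\alpha$-EF1 mechanism for $\beta$-quasi-subadditive valuations has an incentive ratio of at least $\beta^{\log_2(3/2)}\ge\beta^{0.58}$.
\end{theorem}

\begin{proof}
Let $\calM$ be such a mechanism, with incentive ratio $\gamma$. If $v$ is additive, then $v^d$ is $\beta$-quasi-subadditive. So $\bdv\mapsto\calM(v_1^d,\ldots,v_n^d)$ is a mechanism for additive valuations. It is $\alpha^{1/d}$-EF1, where $\alpha^{1/d}>\frac12$, and its incentive ratio is at most $\gamma^{1/d}$. Hence $\gamma\ge(3/2)^d=\beta^{\log_2(3/2)}$.
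\end{proof}

\section{Discussion and Future Directions}

We have shown that approximate EF1 and a constant incentive ratio are compatible for all subadditive valuations. The main remaining question is whether exact EF1 can be achieved with a constant incentive ratio for this class. Our approach loses constant factors of fairness both in the rounding and in the distribution of the leftovers. For submodular valuations, it reduces the incentive ratio of Round-Robin from $n$ to a constant, but with a weaker fairness factor ($\frac19$ instead of $\frac12$).

Our bound of $10^6$ is far from the known lower bounds, and our methods do not address the gap between $\frac32$ and $2$ for EF1 with additive valuations. It would be interesting to find a mechanism for subadditive valuations with a small constant.

Finally, the market has only $O(m^2)$ options, but Lemma~\ref{lem:orient} relies on optimal play in a game of exponential size. We leave open whether the guarantees of Theorem~\ref{thm:main} can be obtained in polynomial time with value queries.

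\appendix

\section{Proof of Lemma~\ref{lem:exist}}\label{app:exist}

The slope of $\psi$ is infinite at $0$, so we first perturb it. For $\eta>0$, give each non-null option the cost $c_p^\eta(o)=\kappa_o\psi(p(S_o)+\eta)$, and give the null option cost $0$. Consider
\[
\Phi_\eta(p)=\lambda\,p(R)+\sum_{k\in N}\ \max_{o:\,V_k(o)>0}\bigl(\ln V_k(o)-c_p^\eta(o)\bigr)
\]
on the nonnegative orthant. Each term inside a maximum is convex and continuously differentiable near the orthant. We have
\[
\Phi_\eta(p)\ge\lambda p(R)+\sum_k\ln\epsilon_k\qquad\text{and}\qquad\Phi_\eta(0)\le\sum_k\ln\max_oV_k(o).
\]
So $\Phi_\eta$ has a minimizer $p^\eta$, and it lies in a compact set that does not depend on $\eta$.

At $p^\eta$, some subgradient of $\Phi_\eta$ is nonnegative and vanishes on all goods of positive price. The subgradients of a finite maximum are the convex combinations of the gradients of the terms attaining it. Hence there are distributions $z_k^\eta$, supported on options that attain the maximum for agent $k$, such that
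\[
\sum_k\sum_{o:\,g\in S_o}z_k^\eta(o)\,\kappa_o\,\psi'(p^\eta(S_o)+\eta)\le\lambda
\]
for every $g\in R$, with equality if $p^\eta(g)>0$.

Let $\eta\to0$ along a sequence for which $(p^\eta,z^\eta)$ converges to some $(p,z)$. By continuity, $z_k$ is supported on options that $k$ demands at $p$. If a non-null option has $p(S_o)=0$, then its slope tends to infinity, and the inequality above forces $z_k(o)=0$. The terms of all other options converge, so $\ell(g)\le\lambda$ for every $g$. If $p(g)>0$, then every option containing $g$ has positive price, so the equality for $g$ passes to the limit. Thus $(p,z)$ is an equilibrium.

\section{Proof of Lemma~\ref{lem:orient}}\label{app:orient}

We follow \cite{Fei25}. Fix a vertex $x$, and consider the game in which $x$ and an opponent alternately take edges of $E_x$. The payoff of $x$ is the value of $F_x$ on the edges he holds at the end, and the opponent minimizes it. In a position where $x$ holds $X$ and the opponent holds $Y$, let $\omega_1(X,Y)$ be the value of the game if $x$ moves next, and let $\omega_2(X,Y)$ be its value if the opponent moves next. Both equal $F_x(X)$ if no edge is free.

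First, $\omega_1\ge\omega_2$ in every position. When $x$ moves first, he can take any edge as a spare and then follow his optimal strategy for moving second. If that strategy asks for the spare, he takes a new spare. Since $F_x$ is monotone, the spare does no harm.

Second, $\omega_2(\emptyset,\emptyset)\ge(M_x-1)/2$. This is clear if $E_x=\emptyset$. Otherwise, let $e$ be the opponent's first edge. In the game on $E_x-e$, the second player has a strategy that holds the $F_x$-value of the first player's edges to at most $\omega_1(\emptyset,\{e\})$. Likewise, the first player has a strategy that holds the $F_x$-value of the second player's edges to at most $\omega_2(\emptyset,\{e\})$. Playing these strategies against each other gives a partition $(X,X')$ of $E_x-e$ with
\[
2\omega_1(\emptyset,\{e\})\ge\omega_1(\emptyset,\{e\})+\omega_2(\emptyset,\{e\})\ge F_x(X)+F_x(X')\ge F_x(X)+F_x(X'+e)-1\ge M_x-1 .
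\]
This holds for every $e$, which proves the bound.

Now place a token on any vertex, and assign the edges one at a time. In the game of each vertex, its opponent holds the incident edges that were given to other vertices. We maintain that the token holder $x$ has $\omega_1\ge(M_x-1)/2$ in its current position, and that every other vertex $y$ has $\omega_2\ge(M_y-1)/2$ in its own. This holds initially by the two facts above.

If the token holder has a free edge, it takes an optimal one and passes the token to the other endpoint. This is an optimal move in its own game and an opponent's move in the game of the other endpoint, so the invariant is preserved. If the token holder has no free edge, then $\omega_1=\omega_2$ for it. We move the token to any vertex with a free edge, which preserves the invariant because $\omega_1\ge\omega_2$. When all edges are assigned, the invariant is the statement of the lemma.

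\end{document}
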